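\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,enumitem,hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}{Claim}
\newtheorem{PROB}{Problem}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}
\newcommand\tw{\operatorname{tw}}
\newcommand\Var{\operatorname{Var}}
\newcommand\E{\mathbb{E}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\rm(\alph*)}

\begin{document}

\title{Tight bounds for minor-monotone parameters\\ of randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the union of a connected $n$-vertex graph of maximum degree at most $\Delta$ and the random graph $G(n,p)$, where $k=n^2p\to\infty$. We prove that if $\Delta\le(1-\varepsilon)k$, then with high probability the genus of $R$ is $\Omega(\min(k,(k^2/\Delta)^{2/3}+k^2/n))$. Both the bound and the constant $1$ in the degree condition are optimal. This solves a problem of Kang, Kang, Kim, and Oum. For $np\le 1-\varepsilon$ we also find the optimal bound on the Hadwiger number of $R$. Finally, we determine the order of the tree-width of $H\cup G(n,p)$ for every graph $H$, up to a factor $1\pm\varepsilon$ in $p$ and an arbitrarily slowly growing additive term.
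\end{abstract}

\section{Introduction}\label{sec:intro}

Randomly perturbed graphs, introduced by Bohman, Frieze, and Martin~\cite{BFM}, interpolate between deterministic and random graphs. One starts with a \emph{base graph} $H$ on $[n]=\{1,\dots,n\}$ and considers $R:=H\cup G(n,p)$, where $G(n,p)$ is the binomial random graph on $[n]$. We always write
\[ k:=n^2p, \]
so that about $k/2$ random edges are added. We ask how large the tree-width $\tw(R)$, the genus $g(R)$, and the Hadwiger number $h(R)$ must be. Asymptotic notation refers to $n\to\infty$, \emph{whp} means with probability $1-o(1)$, and logarithms are natural. Implicit constants depend only on a fixed $\varepsilon\in(0,1/2]$.

Dowden, Kang, and Krivelevich~\cite{DKK} discovered that if $H$ is connected with bounded maximum degree and $k\to\infty$, then whp $g(R)=\Omega(k)$, even when the random edges alone form a forest. Kang, Kang, Kim, and Oum~\cite{KKKO} allowed the maximum degree $\Delta$ to grow. For $\Delta\le k/48000$ and $p\le 2/n$, their main theorem gives whp\footnote{The theorem is stated in~\cite{KKKO} for all $p$, but the proof of the bound on $h(R)$ uses a lemma that assumes $p\le2/n$. Some restriction is needed: if $H$ is a path and $p=1/2$, a union bound over the branch sets gives $h(R)=o(n)$.}
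\begin{equation}\label{eq:old}
\tw(R)=\Omega\Big(\frac k\Delta\Big),\qquad
g(R)=\Omega\Big(\min\Big(k,\frac{k^2}{\Delta^2}\Big)\Big),\qquad
h(R)=\Omega\Big(\frac{\min(\sqrt k,\,k/\Delta)}{\sqrt{\log\Delta}}\Big).
\end{equation}
Their genus bound is tight for $\Delta=O(\sqrt k)$, and they asked for the behaviour of the genus when $\Delta=\omega(\sqrt k)$~\cite[Problem 1]{KKKO}. We know of no later improvement of~\eqref{eq:old}. Our first two theorems answer the question and give the correct order for all three parameters.

\begin{THM}\label{thm:main}
Let $k=n^2p=\omega(1)$ and $2\le\Delta\le(1-\varepsilon)k$. If $H$ is a connected graph on $[n]$ with maximum degree at most $\Delta$, then whp $R=H\cup G(n,p)$ satisfies
\begin{enumerate}
\item $\tw(R)=\Omega\big(\tw(H)+\min\big(\frac k\Delta,\,n\big)\big)$;
\item $g(R)=\Omega\Big(g(H)+\min\Big(k,\ \big(\frac{k^2}{\Delta}\big)^{2/3}+\frac{k^2}{n}\Big)\Big)$;
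\item $h(R)=\Omega\Big(h(H)+\min\Big(\sqrt{\frac{k}{\log\Delta}},\ \frac k\Delta\Big)\Big)$, provided that $p\le 2/n$.
\end{enumerate}
\end{THM}

\begin{THM}\label{thm:sharp}
Let $k=n^2p=\omega(1)$ and let $\Delta\ge3$ be an integer. In each of the following cases, some tree $H$ on $[n]$ with maximum degree at most $\Delta$ has the stated property.
\begin{enumerate}
\item If $\Delta\le k$, then whp $g(R)=O\big(\min\big(k,(k^2/\Delta)^{2/3}+k^2/n\big)\big)$.
\item If $\Delta\le k$ and $np\le1-\varepsilon$, then whp $\tw(R)=O(k/\Delta)$ and $h(R)=O\big(\min\big(\sqrt{k/\log\Delta},\,k/\Delta\big)\big)$.
\item If $\Delta\ge(1+\varepsilon)k$ and $np=o(1)$, then $\E\, g(R)=O(1)$.
\end{enumerate}
\end{THM}

For $\Delta\ge\sqrt k$, Theorem~\ref{thm:main}(b) improves~\eqref{eq:old} by a factor of at least $(\Delta^2/k)^{2/3}$. When $\Delta=\Theta(k)$, the earlier bound is a constant and the new one is $\Omega(k^{2/3})$. For $np=o(1)$, the guaranteed genus thus drops from $\Omega(k^{2/3})$ to $O(1)$ as $\Delta$ passes $k$. The term $k^2/n$ has the following consequence, for which~\eqref{eq:old} requires $\Delta=O(\sqrt n)$ when $c\le 1$.

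\begin{COR}
Let $0<a<c$ be constants. If $H$ is a connected graph on $[n]$ with maximum degree at most $an$, then whp $H\cup G(n,c/n)$ has genus at least $bn$, where $b=b(a,c)>0$.
\end{COR}

The tree-width statements in these two theorems are from~\cite{KKKO} and are included for completeness. Theorem~\ref{thm:main}(c) gains a factor $\sqrt{\log\Delta}$ over~\eqref{eq:old} for large $\Delta$, but it can be extracted from the proof in~\cite{KKKO}. The new result on the Hadwiger number is the upper bound, which shows that the remaining logarithm is necessary. A matching upper bound was known for $\Delta=O(1)$ and for $\Delta=\Omega(\sqrt{k\log k})$. For complete minors under a different hypothesis, namely small independence number of $H$, see Aigner-Horev, Hefetz, and Krivelevich~\cite{AHK}.

For tree-width we can drop all assumptions on $H$ and give bounds that match for each individual base graph. Call a nonempty vertex set \emph{connected} if it induces a connected subgraph. For $x>0$, let $\nu(H,x)$ be the largest positive integer $s$ for which $H$ has disjoint connected sets $V_1,\dots,V_N$ with
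\begin{equation}\label{eq:nu}
\sum_{i=1}^N\min\Big(x|V_i|^2,\frac1s\Big)\ge1,
\end{equation}
and let $\nu(H,x)=0$ if there is no such $s$.

\begin{THM}\label{thm:tw}
There are $c,C>0$, depending only on $\varepsilon$, such that for every graph $H$ on $[n]$, every $p\in(0,1]$, and every $\zeta=\omega(1)$, whp
\[ c\big(\tw(H)+\nu(H,(1-\varepsilon)p)\big)-\zeta\ \le\ \tw(R)\ \le\ \tw(H)+C\,\nu(H,(1+\varepsilon)p)+\zeta. \]
\end{THM}

For edgeless $H$ the lower bound is the theorem of Lee, Lee, and Oum~\cite{LLO} that a supercritical random graph has linear tree-width, which we use in the proof. For connected $H$ it gives Theorem~\ref{thm:main}(a) whenever $k/\Delta\to\infty$; see Section~\ref{sec:arbitrary}. The sum in~\eqref{eq:nu} is a truncated form of the susceptibility, which locates the emergence of a giant component when random edges are added to a given graph~\cite{SW,JS}.

The following lemma merges connected sets of very different sizes into large ones. It plays the role of the key lemma of~\cite{KKKO}, but it applies all the way down to the critical point.

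\begin{LEM}[Key lemma]\label{lem:key}
Fix $\delta>0$, and let $t,u>0$ with $pt^2=\omega(1)$. Let $V_1,\dots,V_N$ be disjoint connected sets of a graph $H$ on $[n]$, and let $0<a_i\le\min(|V_i|,u)$ be reals such that
\[ \sum_{i=1}^N a_i\big(1-e^{-pta_i}\big)\ge(1+2\delta)t. \]
Then whp $H\cup G(n,p)$ has $\lfloor\delta t/(2u)\rfloor$ disjoint connected sets, each of size at least $u$.
\end{LEM}

Here is the origin of the exponent $2/3$. If a spanning tree of $H$ has $m$ disjoint subtrees with at least $p^{-1/2}$ vertices, then contracting them gives a dense random graph, of genus $\Omega(m^2)$. Otherwise, deleting at most $m$ vertices breaks the tree into at most $m\Delta$ small pieces. If $m\Delta\ge k$, we then expect $\Omega(k^2/(m\Delta))$ pieces to receive two random edges. Such a piece typically links three of the deleted vertices, and by Euler's formula it contributes a constant to the genus. The two bounds balance at $m=(k^2/\Delta)^{1/3}$. A separate argument is needed when almost all pieces hang from just one or two vertices, and the case of one vertex produces the threshold $\Delta=k$.

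Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:degree} and~\ref{sec:arbitrary} derive Theorems~\ref{thm:main} and~\ref{thm:tw}, assuming the key lemma, which is proved in Section~\ref{sec:key}. Section~\ref{sec:sharp} contains the proof of Theorem~\ref{thm:sharp}, and Section~\ref{sec:disc} states two open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple unless they are called multigraphs. In a multigraph, a loop and a pair of parallel edges count as cycles. We assume throughout that $n$ is large.

\subsection{Minor-monotone parameters and decompositions}

None of $\tw$, $g$, $h$ increases when we take a minor, and $h\le\tw+1$. One extra edge raises $\tw$ and $g$ by at most one, and one extra vertex raises $\tw$ by at most one. By Euler's formula, a graph $F$ with $v$ vertices and $e$ edges satisfies
\begin{equation}\label{eq:euler}
g(F)\ge\frac{e-3v}{6},\qquad\text{and}\qquad g(F)\ge\frac{e-2v}4\quad\text{if $F$ is bipartite.}
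\end{equation}
We use the standard greedy partition of a tree (compare~\cite[Lemma 6.1]{KKKO}), keeping track of the vertices at which the tree is cut.

\begin{LEM}\label{lem:tree}
For every tree $T$ and every $L>0$, there are a set $S\subseteq V(T)$ and a partition $(P_v)_{v\in S}$ of $V(T)$ into connected sets with $v\in P_v$, such that every component of $T[P_v]-v$ has fewer than $L$ vertices, and $|P_v|\ge L$ for all but at most one $v\in S$.
\end{LEM}
\begin{proof}
Root $T$ at a vertex $\rho$. While some $v\ne\rho$ has at least $L$ descendants in the current tree, counting itself, choose a deepest such $v$ and remove the set $P_v$ of these descendants. Let $P_\rho$ be the set that remains.
\end{proof}

The vertex sets of the components of $T[P_v]-v$ are the \emph{legs} of $v$. Each is adjacent to $v$, so $v$ has at most $\deg_T(v)$ legs. The legs partition $V(T)\setminus S$.

For general graphs we use the balanced crown decomposition, with unit vertex weights.

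\begin{THM}[Casel, Friedrich, Issac, Niklanovits, and Zeif~\cite{CFINZ}]\label{thm:crown}
Let $L\ge2$ be an integer and let $F$ be a graph whose components all have at least $L$ vertices. Then $V(F)$ is the disjoint union of three possibly empty sets $A,B,S$ such that
\begin{enumerate}
\item no edge joins $A$ to $B$, and every component of $F[A]$ has fewer than $L$ vertices;
\item $A\cup S$ can be partitioned into $|S|$ connected sets, each of size at least $L$;
\item $B$ can be partitioned into connected sets, each of size between $L$ and $3L-3$.
\end{enumerate}
\end{THM}

\subsection{Facts about $G(n,p)$}

\begin{THM}\label{thm:known}
There are absolute constants $c_0,C_0>0$ such that the following hold whp as $m\to\infty$.
\begin{enumerate}
\item {\rm(Lee, Lee, and Oum~\cite{LLO})} If $mq\ge2$, then $\tw(G(m,q))\ge c_0m$.
\item {\rm(Dowden, Kang, and Krivelevich~\cite{DKK})} If $mq\ge2$, then $g(G(m,q))\ge c_0m^2q$.
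\item {\rm(Fountoulakis, K\"uhn, and Osthus~\cite{FKO})} If $mq\ge C_0$ and $q=o(1)$, then $h(G(m,q))\ge\frac12\sqrt{m^2q/\log(mq)}$.
\end{enumerate}
\end{THM}

Two disjoint sets $X,Y$ are joined by an edge of $G(n,p)$ with probability at least $1-e^{-p|X||Y|}$. For a family of disjoint sets, these events are independent. Hence if $H$ has $m$ disjoint connected sets of size at least $u$, then under a suitable coupling $H\cup G(n,p)$ contains $G(m,1-e^{-pu^2})$ as a minor. Also, if $p_1+p_2\le p$, we may assume that $G(n,p)$ contains the union of independent copies of $G(n,p_1)$ and $G(n,p_2)$.

Besides the inequalities of Chebyshev, Chernoff, and Azuma, we use the Efron--Stein inequality (see~\cite[Section 3.1]{BLM}) in the following form. If $Y$ is a function of a binomial random graph $G$, then
\begin{equation}\label{eq:es}
\Var Y\le\E\sum_{e\in E(G)}\big(Y(G)-Y(G-e)\big)^2.
\end{equation}

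\section{Perturbing a connected graph of given maximum degree}\label{sec:degree}

We begin with two consequences of Lemma~\ref{lem:key}.

\begin{LEM}\label{lem:super}
Let $s=\omega(1)$. If a graph $H$ on $[n]$ has disjoint connected sets $V_1,\dots,V_N$ with $\sum_i\min(p|V_i|^2,1/s)\ge1+\varepsilon$, then whp $\tw(R)=\Omega(s)$ and $g(R)=\Omega(s)$.
\end{LEM}
\begin{proof}
Put $\delta=\varepsilon/10$, $b=(ps)^{-1/2}$, $a_i=\min(|V_i|,b)$, $t=\delta sb$, and $p_1=(1-\delta)p$. Then $p\sum_i a_i^2\ge1+\varepsilon$ and $p_1t^2=(1-\delta)\delta^2s=\omega(1)$. Since $p_1ta_i\le\delta$, we have
\[ \sum_i a_i\big(1-e^{-p_1ta_i}\big)\ge(1-\delta)p_1t\sum_i a_i^2\ge(1-\delta)^2(1+10\delta)t\ge(1+2\delta)t. \]
Let $K=6/\delta^3$ and $u=Kb$. By Lemma~\ref{lem:key}, whp $H\cup G(n,p_1)$ has $m=\lfloor\delta^2s/(2K)\rfloor$ disjoint connected sets of size at least $u$. Adding an independent $G(n,\delta p)$ gives $G(m,q)$ as a minor of $R$, where $q=1-e^{-\delta K^2/s}$. As $mq\to\delta^3K/2=3$, Theorem~\ref{thm:known} applies.
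\end{proof}

The second consequence is, up to constants, the boosting lemma of~\cite{KKKO}.

\begin{LEM}\label{lem:boost}
Let $p\le2/n$ and $k=\omega(1)$. If $H$ is connected with maximum degree at most $d$, then whp $R$ contains $G(m,q)$ as a minor, where $m=\lfloor k/(256d)\rfloor$ and $q=1-e^{-512d^2/k}$.
\end{LEM}
\begin{proof}
Apply Lemma~\ref{lem:tree} to a spanning tree of $H$ with $L=16n/k\ge8$. Every part has size at most $u:=2dL$, and the parts of size at least $L$ cover at least $n-L$ vertices. Let $a_1,a_2,\dots$ be the sizes of the latter parts, and let $t=n/4$. Then
\[ \sum_i a_i\big(1-e^{-pta_i/2}\big)\ge(1-e^{-2})(n-L)\ge3t. \]
By Lemma~\ref{lem:key} with $\delta=1$, whp $H\cup G(n,p/2)$ has $\lfloor t/(2u)\rfloor=m$ disjoint connected sets of size at least $u$. Now add an independent $G(n,p/2)$ and note that $pu^2/2=512d^2/k$.
\end{proof}

As $H\subseteq R$, the terms $\tw(H)$, $g(H)$, and $h(H)$ in Theorem~\ref{thm:main} can be ignored in the proof.

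\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (c)]
By Theorem~\ref{thm:known}(a), we may assume that $p\le2/n$ in both parts.

We first prove (c). If $\Delta\le k^{1/3}$, use Lemma~\ref{lem:boost} with $d=\max(\Delta,C_0)$. Then $q=o(1)$, $mq=(2+o(1))d$, and $m^2q=\Theta(k)$, so whp $h(R)=\Omega(\sqrt{k/\log\Delta})$ by Theorem~\ref{thm:known}(c). If $\Delta>k^{1/3}$, use $d=\max(\Delta,\sqrt{k\log k})$. Then $m^2(1-q)=o(1)$, so whp $G(m,q)$ is complete and $h(R)\ge\max(m,1)=\Omega(k/d)$. This suffices because $\log k\le3\log\Delta$.

If $\Delta\ge k^{2/3}$, then (a) follows from (c) and $\tw(R)\ge h(R)/2$. Otherwise use $d=\max(\Delta,3)$. Then $m\to\infty$ and $mq\ge\frac m2\min(1,512d^2/k)\ge2$, so Theorem~\ref{thm:known}(a) gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Theorem~\ref{thm:known}(b), we may assume that $p\le2/n$. Let
\[ \gamma=\min\Big(k,\ \max\big((k^2/\Delta)^{2/3},\,k^2/n\big)\Big)\qquad\text{and}\qquad m=\lceil\sqrt\gamma\,\rceil. \]
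Then $k^{2/3}\le\gamma\le k$, and it suffices to show that whp $g(R)=\Omega(\gamma)$. Apply Lemma~\ref{lem:tree} to a spanning tree of $H$ with $L=p^{-1/2}$. The cases below depend only on the resulting partition, and not on the random edges.

\medskip\noindent\textbf{Case 1: $|S|>m$.}
At least $m$ parts have size at least $L$. So $R$ contains $G(m,1-1/e)$ as a minor, and whp $g(R)=\Omega(m^2)=\Omega(\gamma)$.

\medskip
From now on $|S|\le m=o(n)$. The total number $N$ of legs is at most $\min(m\Delta,n)$. We claim that
\begin{equation}\label{eq:N}
k^2/N\ge\gamma/2.
\end{equation}
This is clear if $\gamma\le k^2/n$. Otherwise $\gamma^{3/2}\le k^2/\Delta$, and so $k^2/(m\Delta)\ge\gamma^{3/2}/m\ge\gamma/2$.

Put $\eta=\varepsilon/100$ and $K=100/\eta^2$. A leg is \emph{long} if it has more than $Kn/k$ vertices, and \emph{short} otherwise.

\medskip\noindent\textbf{Case 2: the long legs cover at least $\eta n$ vertices.}
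Contract each long leg and delete all other vertices. This minor has at most $k/K=\eta^2k/100$ vertices. Two legs $X,Y$ satisfy $p|X||Y|\le1$, so they are joined with probability at least $p|X||Y|/2$. The expected number of pairs of long legs joined by a random edge is therefore at least
\[ \frac p4\Big(\Big(\sum_{X\text{ long}}|X|\Big)^2-\sum_{X\text{ long}}|X|^2\Big)\ge\frac p4(\eta^2n^2-Ln)=\frac{\eta^2k-\sqrt k}{4}. \]
By Chernoff's inequality, whp the minor has at least $\eta^2k/5$ edges. Then $g(R)=\Omega(k)$ by~\eqref{eq:euler}.

\medskip
For $v\in S$, let $w(v)$ be the total size of the short legs of $v$. We may now assume that $\sum_{v\in S}w(v)\ge(1-2\eta)n$.

\medskip\noindent\textbf{Case 3: some $v\in S$ has $w(v)\ge(1-10\eta)n$.}
By the Cauchy--Schwarz inequality, the at most $\Delta$ short legs $X$ of $v$ satisfy
\[ \sum_X p|X|^2\ge\frac{(1-10\eta)^2k}{\Delta}\ge\frac{1-\varepsilon/5}{1-\varepsilon}\ge1+\frac\varepsilon2. \]
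Each term is at most $K^2/k$. Lemma~\ref{lem:super}, with $s=k/K^2$ and with $\varepsilon/2$ in place of $\varepsilon$, gives $g(R)=\Omega(k)$ whp.

\medskip\noindent\textbf{Case 4: two distinct vertices $v,v'\in S$ have $w(v),w(v')\ge\eta n$.}
Call a short leg \emph{useful} if it has at least $\eta n/(2k)$ vertices. Since $\Delta\le k$, the other short legs of $v$ cover at most $\eta n/2$ vertices. So $v$ has at least $\eta k/(2K)$ useful legs, and so does $v'$. Two useful legs are joined by a random edge with probability at least $q=1-e^{-\eta^2/(4k)}=\Theta(1/k)$.

Between two disjoint families of $r=\Omega(k)$ useful legs, whp the random edges give a matching of size $\Omega(k)$. To see this, process $\lfloor r/2\rfloor$ legs of the first family in turn. Whatever has happened before, each has a neighbour among the unmatched legs of the second family with probability at least $1-(1-q)^{r/2}=\Omega(1)$.

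Choose disjoint families $\mathcal X,\mathcal A_1,\mathcal A_2,\mathcal A_3$ of useful legs of $v$ and $\mathcal B_1,\mathcal B_2,\mathcal B_3$ of useful legs of $v'$, each of size $\Omega(k)$. A \emph{configuration} consists of legs $X\in\mathcal X$, $A_i\in\mathcal A_i$, and $B_i\in\mathcal B_i$ such that $A_i$ is joined to both $X$ and $B_i$ for $i=1,2,3$. Starting from the members of $\mathcal X$, we build disjoint configurations by adding one leg at a time. In each of the six steps we use a matching as above and discard the partial configurations that it does not extend. The steps examine different pairs of families, so whp we obtain $t=\Omega(k)$ disjoint configurations.

In each configuration contract the four sets $X$ and $A_i\cup B_i$. Each $A_i\cup B_i$ is adjacent to $X$, $v$, and $v'$. Hence $R$ has a bipartite minor with $4t+2$ vertices and $9t$ edges, and $g(R)\ge(t-4)/4=\Omega(k)$ by~\eqref{eq:euler}.

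\medskip\noindent\textbf{Case 5: none of the above.}
At most one vertex has $w(v)\ge\eta n$, and its weight is less than $(1-10\eta)n$. So the vertices with $w(v)<\eta n$ have total weight at least $8\eta n$. We can therefore choose greedily three disjoint sets $S_1,S_2,S_3\subseteq S$, each of total weight between $\eta n$ and $2\eta n$. For $i=1,2$ let $U_i=\bigcup_{v\in S_i}P_v$, so that $|U_i|\ge\eta n$.

Let $\mathcal L$ be the family of short legs of the vertices in $S_3$. Call $X\in\mathcal L$ \emph{good} if it sends random edges to both $U_1$ and $U_2$. These events are independent for different $X$. Let $\alpha=(1-e^{-\eta K})/K$. Since $pn|X|\le K$, concavity shows that $X$ is good with probability at least $(1-e^{-\eta pn|X|})^2\ge(\alpha pn|X|)^2$. By the Cauchy--Schwarz inequality and~\eqref{eq:N}, the number $t$ of good legs satisfies
\[ \E t\ge(\alpha pn)^2\sum_{X\in\mathcal L}|X|^2\ge\frac{(\alpha pn)^2(\eta n)^2}{N}=\frac{\alpha^2\eta^2k^2}{N}\ge\frac{\alpha^2\eta^2\gamma}{2}. \]
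Thus whp $t=\Omega(\gamma)$.

Contract every good leg, and contract $P_v$ to $v$ for each $v\in S_1\cup S_2$. Each good leg now has a neighbour in each of $S_1$, $S_2$, and $S_3$. So $R$ has a bipartite minor with at most $t+m$ vertices and $3t$ edges. Since $m=o(\gamma)$, \eqref{eq:euler} gives $g(R)\ge(t-2m)/4=\Omega(\gamma)$.
\end{proof}

\section{Perturbing an arbitrary graph}\label{sec:arbitrary}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
For the lower bound, let $s=\nu(H,(1-\varepsilon)p)$. As $\tw(R)\ge\tw(H)$ and we may take $c\le 1$, we may assume that $s\ge\zeta$. The sets given by~\eqref{eq:nu} satisfy
\[ \sum_i\min\Big(p|V_i|^2,\frac1{(1-\varepsilon)s}\Big)\ge\frac1{1-\varepsilon}\ge1+\varepsilon. \]
So whp $\tw(R)=\Omega(s)$ by Lemma~\ref{lem:super}, and the lower bound follows.

For the upper bound, let $p'=(1+\varepsilon)p$ and $s=\nu(H,p')+\lceil\sqrt\zeta\,\rceil$. It suffices to show that whp $\tw(R)\le\tw(H)+O(s)$. As $s>\nu(H,p')$, every family of disjoint connected sets $V_i$ of $H$ satisfies
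\begin{equation}\label{eq:fail}
\sum_i\min\big(p'|V_i|^2,1/s\big)<1.
\end{equation}
Let $L$ be the least positive integer with $p'L^2\ge1/s$. By~\eqref{eq:fail}, $H$ does not have $s$ disjoint connected sets of size at least $L$. If $L=1$, then $n<s$ and we are done.

Otherwise, apply Theorem~\ref{thm:crown} to the union of the components of $H$ with at least $L$ vertices. Parts (b) and (c) give $|S|<s$ and $|B|\le3(L-1)s$. By the choice of $L$, we get $p|B|^2\le9s$. Let $V_1,\dots,V_N$ be the vertex sets of the components of $H-(S\cup B)$. Each has size less than $L$ and sends no edge of $H$ to $B$. In particular $p'|V_i|^2<1/s$, so~\eqref{eq:fail} yields
\[ \lambda:=p\sum_i|V_i|^2<\frac1{1+\varepsilon}. \]

Form a multigraph $\Gamma$ from $G(n,p)-S$ by identifying each of $B,V_1,\dots,V_N$ to one vertex, keeping loops and parallel edges. For $j\ge1$, the expected number of cycles of length $j$ is at most $\lambda^j$ for cycles avoiding $B$, and at most $p|B|^2\lambda^{j-1}$ for cycles through $B$. So the expected number of edges of $\Gamma$ that lie on cycles is at most $\sum_{j\ge1}10sj\lambda^{j-1}=O(s)$.

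Let $\beta$ be the least number of edges whose deletion makes $\Gamma$ a forest. Deleting an edge lowers $\beta$ by one if the edge lies on a cycle, and leaves $\beta$ unchanged otherwise. Hence $\E\beta=O(s)$, and $\Var\beta=O(s)$ by~\eqref{eq:es}. As $s\to\infty$, whp $\beta=O(s)$.

If we add to $H-S$ only the random edges of a maximal forest of $\Gamma$, then each of them is a bridge of the resulting graph. That graph therefore has tree-width at most $\max(\tw(H),1)$. Restoring the other $\beta$ edges and the set $S$ gives $\tw(R)\le\tw(H)+1+\beta+|S|=\tw(H)+O(s)$.
\end{proof}

To compare this with Theorem~\ref{thm:main}(a), let $H$ be connected with maximum degree at most $\Delta$, where $\Delta\ge2$, and let $p\le2/n$. Then $\nu(H,p)\ge s:=\lfloor k/(4\Delta)\rfloor$. Indeed, assume $s\ge1$ and apply Lemma~\ref{lem:tree} to a spanning tree with $L=(ps)^{-1/2}$. If $|S|>s$, then the parts $P_v$ satisfy~\eqref{eq:nu} with $x=p$. Otherwise at most $s\Delta$ legs cover at least $n/2$ vertices, and the legs satisfy~\eqref{eq:nu} by the Cauchy--Schwarz inequality.

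\section{Proof of the key lemma}\label{sec:key}

We find a path of large total weight on the stack of a depth-first search. This follows the approach of Krivelevich and Sudakov~\cite{KS} to long paths in $G(n,p)$. Unequal weights are handled by the exponential clocks of Aldous~\cite{Aldous}. A closely related last-in-first-out exploration appears in the work of Broutin, Duquesne, and Wang~\cite{BDW}.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For each unordered pair $ij$ in $[N]$, let $\xi_{ij}$ be an independent exponential variable with mean $1$. Let $F$ be the graph on $[N]$ in which $ij$ is an edge when $\xi_{ij}\le pa_ia_j$. As $a_i\le|V_i|$, we can couple $F$ with $G(n,p)$ so that $V_i$ and $V_j$ are joined in $G(n,p)$ whenever $ij\in E(F)$. We call $a_i$ the \emph{weight} of $i$.

It suffices to show that whp $F$ has a path of weight at least $\delta t$. Indeed, all weights are at most $u$, so from such a path we can cut greedily $\lfloor\delta t/(2u)\rfloor$ disjoint subpaths with weights in $[u,2u)$. The union of the sets $V_i$ along a subpath is connected in $H\cup G(n,p)$ and has size at least $u$.

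We explore $F$ in continuous time. Each vertex is unvisited, on the stack, or finished, and initially all are unvisited. Let $\theta_i$ be the total time that $i$ has so far spent on top of the stack. The rules are as follows.
\begin{enumerate}[label=\rm(\roman*)]
\item If the stack is empty, push the least unvisited vertex at once. Stop if there is none.
\item If $i$ is on top and $p\theta_ia_j$ reaches $\xi_{ij}$ for an unvisited $j$, push $j$.
\item If $i$ is on top and $\theta_i$ reaches $a_i$, remove $i$ from the stack and declare it finished.
\end{enumerate}
The stack always forms a path in $F$. At time $t$ the finished vertices have total weight at most $t$.

While $j$ is unvisited, the only information revealed about $\xi_{ij}$ is that $\xi_{ij}>p\theta_ia_j$. By memorylessness, given the past, rule (ii) selects the unvisited vertices $j$ at independent exponential times with rates $pa_j$, whichever vertex is on top. So the law of the exploration does not change if we take independent exponential variables $\tau_j$ with rates $pa_j$ and replace (ii) by the rule that $j$ is pushed at time $\tau_j$ if it is still unvisited.

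In this version, every $j$ with $\tau_j\le t$ has been visited by time $t$. The stack at time $t$ (empty if the search has stopped) therefore has weight at least $W-t$, where $W=\sum_{j:\tau_j\le t}a_j$. By hypothesis, $\mu:=\E W\ge(1+2\delta)t$. Since $ae^{-pta}\le1/(pt)$ for all $a>0$,
\[ \Var W=\sum_j a_j^2e^{-pta_j}\big(1-e^{-pta_j}\big)\le\frac{\mu}{pt}\le\frac{\mu^2}{pt^2}=o(\mu^2). \]
By Chebyshev's inequality, whp $W\ge(1+\delta)t$, and then the stack has weight at least $\delta t$.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

\subsection{The examples}

All parts of Theorem~\ref{thm:sharp} use trees of the type considered in~\cite[Section 7]{KKKO}, with different choices of one parameter $\ell$.

\begin{EX}\label{ex:comb}
For an integer $1\le\ell\le n$, put
\[ D=\Delta-2,\qquad N=\lceil n/\ell\rceil,\qquad m=\lceil N/D\rceil. \]
Take a path on a set $Z$ of $m$ vertices, called \emph{hubs}, and $N$ further paths on $\ell$ vertices each, called \emph{teeth}. Form a tree $T$ by joining one end of each tooth to a hub, so that every hub receives between $1$ and $D$ teeth. Let $G^+$ be the binomial random graph with edge probability $p$ on the $N\ell\le2n$ vertices of the teeth, and let $R^+=T\cup G^+$.

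To obtain $H$ from $T$, contract at each hub one edge leading to a tooth, and then delete leaves until $n$ vertices remain. This tree has maximum degree at most $\Delta$, and $R=H\cup G(n,p)$ can be coupled to be a minor of $R^+$. So upper bounds for $R^+$ also hold for $R$.

Let $\Gamma$ be the multigraph obtained from $G^+$ by identifying each tooth to a vertex. Its expected number of cycles of length $j$ is at most $\lambda^j$, where
\begin{equation}\label{eq:lambda}
\lambda:=Np\ell^2\le np\ell+p\ell^2=np\ell+(np\ell)^2/k.
\end{equation}
\end{EX}

\subsection{Sharpness for the genus}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Take $\ell=\lceil n/(k\Delta)^{2/3}\rceil$. As $3\le\Delta\le k$, we have $m=O((k^2/\Delta)^{1/3})$. Since $H$ is a tree and whp $G(n,p)$ has $O(k)$ edges, whp $g(R)=O(k)$. It remains to show that whp $g(R^+)=O(y)$, where $y=(k^2/\Delta)^{2/3}+k^2/n$.

Call an edge of $G^+$ \emph{bad} if it lies inside a tooth, or if some tooth meets both it and another edge of $G^+$. The number $Y$ of bad edges satisfies
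\[ \E Y\le2n\ell p+2n^2p\cdot4n\ell p=O(knp\ell)=O(y). \]
Deleting an edge that is not bad does not change $Y$. Deleting a bad edge lowers $Y$ by at most $3$, because at each tooth that it meets, at most one other edge ceases to be bad. So $\Var Y\le9\E Y$ by~\eqref{eq:es}. As $y\to\infty$, whp $Y=O(y)$.

After the bad edges are removed from $G^+$, every tooth meets at most one random edge. What is left of $R^+$ then arises from a multigraph on $Z$ by subdividing edges and attaching pendant paths. Its genus is at most $g(K_m)\le m^2$. Thus whp $g(R^+)\le m^2+Y=O(y)$.
\end{proof}

\subsection{Sharpness for the tree-width and the Hadwiger number}

There are too many families of branch sets for a direct union bound. As in the upper bound for $G(n,p)$ in~\cite{FKO}, we use the connectivity of the branch sets to reduce their number. In our setting the adjacencies between hubs are not independent, so we combine this idea with a martingale inequality.

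\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Take $\ell=\max(1,\lfloor1/(2np)\rfloor)$. Then $1/4\le np\ell\le1-\varepsilon$, and hence
\[ k\le N\le5k,\qquad \frac k\Delta\le m\le\frac{2N}D\le\frac{30k}\Delta,\qquad\lambda\le1-\frac\varepsilon2,\qquad p\ell^2=o(1). \]
A connected multigraph with two cycles contains a path together with two further edges, each joining an end of the path to a vertex of the path. The expected number of such subgraphs of $\Gamma$ is $O\big(\sum_{j\ge1}j^2N^j(p\ell^2)^{j+1}\big)=O(p\ell^2)=o(1)$. So whp every component of $R^+-Z$ has at most one cycle. In that case $\tw(R^+)\le m+2$ and $h(R^+)\le m+3$, and both are $O(k/\Delta)$.

It remains to prove that whp $h(R)=O(\sqrt{k/\log\Delta})$. Whp $g(R)=O(k)$, so $h(R)=O(\sqrt k)$ by~\eqref{eq:euler}. We may therefore assume that $\Delta\ge\Delta_0$ for a large constant $\Delta_0=\Delta_0(\varepsilon)$.

Define a graph $R^*$ on $Z$ by joining two hubs if they are adjacent in $T$ or have teeth in a common component of $\Gamma$. If a connected set of $R^+$ meets $Z$, then its intersection with $Z$ is connected in $R^*$. Apply this to the branch sets of a complete minor that meet $Z$, and to their pairwise unions. We find that whp
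\begin{equation}\label{eq:torso}
h(R^+)\le h(R^*)+h(R^+-Z)\le h(R^*)+3.
\end{equation}

The law of $\Gamma$ is invariant under permutations of the teeth. So we may generate it by taking a copy $\Gamma_0$ on $[N]$ and an independent uniformly random bijection $\varphi$ from $[N]$ to the set of teeth. Let $c_i$ be the order of the component of $\Gamma_0$ that contains $i$.

\begin{CLAIM}\label{cl:moment}
There is a constant $B=B(\varepsilon)\ge1$ such that whp $\Sigma:=\sum_ic_i^2\le Bk$.
\end{CLAIM}
\begin{proof}
Each $c_i$ is stochastically dominated by the total size of a branching process with binomial offspring of mean at most $1-\varepsilon/2$. So $\E c_i^5=O(1)$ and $\E\Sigma=O(N)$. Given the component of $i$, the rest of $\Gamma_0$ is a random multigraph of the same kind on fewer vertices, and its expected contribution to $\Sigma$ is at most $\E\Sigma$. Hence $\E\Sigma^2\le\sum_i\E\big[c_i^2(c_i^3+\E\Sigma)\big]$, so $\Var\Sigma=O(N)$. Now apply Chebyshev's inequality.
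\end{proof}

Fix $\Gamma_0$ with $\Sigma\le Bk$; from now on only $\varphi$ is random. Let $\mathcal P$ be the set of pairs of distinct vertices in a common component of $\Gamma_0$, so that $|\mathcal P|\le\sum_ic_i\le Bk$. Put
\[ r=\Big\lceil40\sqrt{Bk/\log\Delta}\,\Big\rceil, \]
and note that $r\to\infty$. By~\eqref{eq:torso}, it suffices to show that whp $R^*$ has no $K_{2r}$ minor.

A \emph{small family} is a family $\mathcal X=\{X_1,\dots,X_r\}$ of $r$ disjoint nonempty sets of hubs, each of size at most $m/r$. Let $I_a\subseteq[N]$ be the preimage under $\varphi$ of the set of teeth attached to $X_a$. Then $|I_a|\le Dm/r\le2N/r$. Let $U_{\mathcal X}(\varphi)$ be the number of pairs $a<b$ such that no member of $\mathcal P$ meets both $I_a$ and $I_b$. Each member of $\mathcal P$ serves at most one pair $a<b$. Thus, if $\varphi$ and $\varphi'$ agree outside $J\subseteq[N]$, then
\begin{equation}\label{eq:lip}
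|U_{\mathcal X}(\varphi)-U_{\mathcal X}(\varphi')|\le\sum_{i\in J}c_i\le\sqrt{|J|Bk}.
\end{equation}

\begin{CLAIM}\label{cl:tail}
Fix a small family $\mathcal X$, and condition on the values of $\varphi$ on a fixed set of at most $2m$ vertices. Then $U_{\mathcal X}\le m$ with conditional probability at most $\exp(-k\Delta^{-2/5}/(8B))$.
\end{CLAIM}
\begin{proof}
We first estimate the unconditional mean. Fix $a<b$. Since $\E\sum_{i\in I_a}c_i\le2Bk/r\le2BN/r$, with probability at least $1/2$ the components meeting $I_a$ cover at most $4BN/r$ vertices. Given such an $I_a$, reveal the elements of $I_b$ one at a time. Each is uniform in a set of size at least $N/2$. So $I_b$ avoids these components with probability at least
\[ (1-8B/r)^{2N/r}\ge\exp(-32BN/r^2)\ge\exp(-160Bk/r^2)\ge\Delta^{-1/10}. \]
Therefore $\E U_{\mathcal X}\ge\frac12\binom r2\Delta^{-1/10}\ge2k\Delta^{-1/5}$.

A uniform bijection can be turned into one with the conditional law by putting the prescribed values in place one at a time. This takes at most $2m$ transpositions. By~\eqref{eq:lip}, the conditional mean of $U_{\mathcal X}$ is thus at least
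\[ 2k\Delta^{-1/5}-\sqrt{4mBk}\ge m+k\Delta^{-1/5}, \]
where we used $m\le30k/\Delta$ and $\Delta\ge\Delta_0$.

Now expose the remaining values $\varphi(i)$ in non-increasing order of $c_i$. The completions for two different values of $\varphi(i)$ can be coupled so that they differ only at $i$ and at one later vertex $j$. By~\eqref{eq:lip}, the martingale difference at $i$ is at most $2c_i$ in absolute value, because $c_j\le c_i$. Since $\sum_i(2c_i)^2\le4Bk$, the claim follows from Azuma's inequality.
\end{proof}

A \emph{certificate} is a triple $(F,F',Z')$, where $F$ is a set of at most $m$ pairs in $\mathcal P$, $F'$ is a set of edges of the path $T[Z]$, and $Z'\subseteq Z$. Given $\varphi$, each pair $ij\in F$ links the hubs of the teeth $\varphi(i)$ and $\varphi(j)$. These links and $F'$ form a graph on $Z$. The certificate \emph{produces} the family of vertex sets of those components of this graph that meet $Z'$. This family depends only on the values of $\varphi$ on the at most $2m$ vertices covered by $F$. Conditioning on these values and applying Claim~\ref{cl:tail}, we see that a fixed certificate produces a small family $\mathcal X$ with $U_{\mathcal X}\le m$ with probability at most $\exp(-k\Delta^{-2/5}/(8B))$.

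Suppose that $R^*$ has a $K_{2r}$ minor. Its $r$ smallest branch sets form a small family $\mathcal X$. They are pairwise adjacent and $T[Z]$ has fewer than $m$ edges, so $U_{\mathcal X}\le m$. By choosing a spanning tree and one hub in each of them, we obtain a certificate that produces $\mathcal X$. There are at most $(eBk/m)^m4^m\le(4eB\Delta)^{30k/\Delta}$ certificates. Since $\Delta_0\le\Delta\le k$, the probability that $R^*$ has a $K_{2r}$ minor is at most
\[ \exp\Big(\frac{30k\log(4eB\Delta)}{\Delta}-\frac{k}{8B\Delta^{2/5}}\Big)\le\exp\Big(-\frac{k^{3/5}}{16B}\Big)=o(1).\qedhere \]
\end{proof}

\subsection{Sharpness of the degree condition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Take $\ell=\lceil n/D\rceil$, so that there is only one hub. Since $np\ell\le k/D+np$, \eqref{eq:lambda} gives $\lambda\le1/(1+\varepsilon)+o(1)$. Hence the expected number of cycles in $\Gamma$ is $O(1)$. Remove from $G^+$ one edge of each such cycle. What is left of $R^+$ is a forest together with one extra vertex, and so it is planar. Therefore $\E\, g(R^+)=O(1)$.
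\end{proof}

\section{Discussion}\label{sec:disc}

The constant in Theorem~\ref{thm:main}(b) deteriorates as $\varepsilon\to0$, and we have not tried to optimize it. Our results do not describe the transition at $\Delta=k$ itself.

\begin{PROB}
Let $np=o(1)$ and $\Delta=(1+o(1))k$. How small can the typical genus of $R$ be for a connected base graph of maximum degree at most $\Delta$?
\end{PROB}

Our bounds on the genus and the Hadwiger number are tight for the worst base graph of a given maximum degree, while Theorem~\ref{thm:tw} treats each base graph individually. Cases 3--5 in Section~\ref{sec:degree} suggest that a formula for the genus would have to take account of separators with one or two vertices.

\begin{PROB}
Find analogues of Theorem~\ref{thm:tw} for the genus and the Hadwiger number.
\end{PROB}

\end{document}
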